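\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\def\Spec{\mathrm{Spec}}
\def\dist{\mathrm{dist}}
\def\dK{d_{\mathrm K}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Rates of Convergence for Circular Triads]{Optimal Rates of Convergence for Circular Triads in Inhomogeneous Random Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of circular triads is the classical measure of inconsistency in paired comparisons. Chatterjee and Bhattacharya recently found its limiting distribution in the random tournament generated by an arbitrary tournamenton $W$. Three regimes occur, and in one of them the limit is in general non-Gaussian. We show that the Kolmogorov distance to the limit is $O(n^{-1/2})$ for every non-transitive $W$, with exactly one exception, and that this order is attained in each regime. The exception consists of two leagues of equal size, evenly matched internally, with one league always beating the other. There the distance is asymptotic to $\sqrt2\,\Gamma(3/4)\pi^{-1}n^{-1/4}$. The proof has two parts. The first is a Berry--Esseen theorem for the non-Gaussian limits of arbitrary subgraph counts in $W$-random tournaments and graphs, which needs only two non-zero eigenvalues. The second is a classification of the tournamentons whose limit is a single chi-squared variable.
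\end{abstract}

\maketitle

\section{Introduction}

When every two of $n$ items are compared once, the outcomes form a tournament $T_n$ on $[n]=\{1,\dots,n\}$. The outcomes agree with some ranking of the items exactly when $T_n$ has no \emph{circular triad}, that is, no directed $3$-cycle. Kendall and Babington Smith \cite{KS} therefore based their coefficient of consistency on the number $N_\triangle(T_n)$ of such triads. Moran \cite{Moran} proved that this number is asymptotically normal when all comparisons are fair coin tosses.

Items of unequal strength can be modeled by a \emph{tournamenton}, a measurable $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. The \emph{$W$-random tournament} $T_n\sim T(n,W)$ is generated by drawing independent uniform labels $\eta_1,\dots,\eta_n\in[0,1]$ and then, independently for each pair, letting $u$ beat $v$ with probability $W(\eta_u,\eta_v)$. Chatterjee and Bhattacharya \cite[Theorem 2.6]{CB} proved that $N_\triangle(T_n)$ fluctuates on one of the scales $n^{5/2}$, $n^2$, $n^{3/2}$, and identified the limit in each case. On the middle scale it is a Gaussian plus an independent weighted sum of centered chi-squared variables. They used these limits to construct confidence intervals for the consistency coefficient.

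Their theorem gives no error bound. In this paper we determine how accurate the approximation is. The answer involves the following family.

\begin{defn}[League tournamentons]
A tournamenton $W$ is an \emph{$m$-league tournamenton} if $[0,1]$ can be partitioned into sets $I_1,\dots,I_m$ of equal measure such that, almost everywhere, $W=\frac12$ on each $I_i\times I_i$ and $W=1$ on $I_i\times I_j$ for $i<j$. The case $m=1$ is the \emph{uniform} tournamenton.
\end{defn}

Our results are as follows.

\begin{itemize}
\item \emph{Rates for $N_\triangle(T_n)$}: The Kolmogorov distance to the limit is $O(n^{-1/2})$ unless $W$ is a $2$-league tournamenton, and this order is attained in all three regimes. For two leagues the distance has order $n^{-1/4}$, and we compute the leading constant (Theorem \ref{thm:main}).

\item \emph{Rates for general subgraph counts}: The bound $O(n^{-1/2})$ holds for every subgraph count in a $W$-random tournament or graph whose first or second order limit is non-degenerate, unless that limit is a multiple of one centered $\chi^2_1$ variable. In the latter case the bound is $O(n^{-1/4})$ (Theorem \ref{thm:general}).

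\item \emph{Structure of low-rank limits}: For circular triads, a single chi-squared variable arises only from two leagues (Theorem \ref{thm:structure}).
\end{itemize}

The underlying limit theory is that of Janson and Nowicki \cite{JN}. It was developed for graphons in \cite{HPS,BCJ}. When the limit is Gaussian, rates are known: Zhang \cite{Zhang} obtained $O(n^{-1/2})$ for generalized $U$-statistics with connected principal support graphs, and the uniform tournament is covered by a theorem of G\"otze and Tikhomirov \cite{GT}. The new upper bounds here are those for non-Gaussian limits, which \cite{Zhang} leaves aside. Kaur and R\"ollin \cite{KR} give multivariate normal approximations, at slower polynomial rates, for the centered counts from which such limits are built.

For ordinary degenerate $U$-statistics of order two, the known rates depend on the number of non-zero eigenvalues. Bentkus and G\"otze \cite{BG} reach $O(n^{-1})$ with at least nine, and G\"otze and Zaitsev \cite{GZ} do so for quadratic forms in dimension at least five. With one eigenvalue, Yanushkevichiene \cite{Yan} proves $O(n^{-1/12})$. Huang and Orbanz \cite{HO} show that this is sharp for heavy-tailed laws that vary with $n$; see also \cite{CK} for recent work based on anti-concentration. These results do not cover the random edges or the higher order terms of a subgraph count. Moreover, very natural tournamentons have only two eigenvalues.

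On the structural side, \cite[Theorem 2.9]{CB} classifies the tournamentons whose two-point triad density is constant, and Li and Liu \cite{LL} prove forcing theorems for constant arc-rooted densities. Theorem \ref{thm:structure} concerns a density that differs from a constant by a kernel of rank one.

\section{Rates of Convergence for Directed 3-Cycles}

We recall the three regimes in Section \ref{sec:prelim} and state the main theorem in Section \ref{sec:main}. Its two ingredients are stated in Sections \ref{sec:general} and \ref{sec:lowrank}. Section \ref{sec:examples} gives examples.

\subsection{Preliminaries}\label{sec:prelim}

For a tournamenton $W$, write
\[
d_W(x)=\int_0^1W(x,y)\dd y,\qquad P_W(x,y)=\int_0^1W(y,z)W(z,x)\dd z,
\]
so that $P_W(y,x)-P_W(x,y)=d_W(x)-d_W(y)$. The two-point, one-point and total densities of circular triads are
\[
\triangle_W(x,y)=\frac{W(x,y)P_W(x,y)+W(y,x)P_W(y,x)}2,\quad t^\triangle_W(x)=\int_0^1\triangle_W(x,y)\dd y,\quad \gamma_W=\int_0^1t^\triangle_W .
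\]
If $\gamma_W=0$ then $T_n$ is almost surely transitive, so we assume $\gamma_W>0$. Following \cite{CB}, call $W$ \emph{$\triangle$-regular} if $t_W^\triangle$ is constant almost everywhere. In that case $\Spec^-(\triangle_W)$ denotes the multiset of non-zero eigenvalues of the kernel $\triangle_W-\gamma_W$. Put
\[
\sigma_W^2=\int_0^1(t_W^\triangle-\gamma_W)^2,\qquad \tau_W^2=\frac12\int_{[0,1]^2}W(x,y)W(y,x)\big(d_W(x)-d_W(y)\big)^2\dd x\dd y .
\]
Throughout, $Z,Z',Z_\lambda$ are independent standard normal variables. By \cite[Theorem 2.6]{CB}, the variable $Y_n=(N_\triangle(T_n)-\E N_\triangle(T_n))/b_n$ converges in distribution to $X$, where $b_n$ and $X$ are as follows.

\begin{itemize}
\item[(R1)] If $W$ is not $\triangle$-regular, then $b_n=n^{5/2}$ and $X=\sigma_WZ$.
\item[(R2)] If $W$ is $\triangle$-regular and not uniform, then $b_n=n^2$ and
$X=\tau_WZ+\sum_{\lambda\in\Spec^-(\triangle_W)}\lambda(Z_\lambda^2-1)$.
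\item[(R3)] If $W$ is uniform, then $b_n=n^{3/2}$ and $X=Z/\sqrt{32}$.
\end{itemize}
The quantity we study is
\[
\delta_n(W)=\dK(Y_n,X):=\sup_{z\in\R}|\P(Y_n\le z)-\P(X\le z)| .
\]

\subsection{Berry--Esseen Bounds for $N_\triangle(T_n)$}\label{sec:main}

The following theorem is proved in Section \ref{sec:mainpf}.

\begin{thm}\label{thm:main}
Let $W$ be a tournamenton with $\gamma_W>0$.
\begin{enumerate}
\item If $W$ is not a $2$-league tournamenton, then $\delta_n(W)\le C_W\,n^{-1/2}$ for all $n\ge3$.
\item If $W$ is a $2$-league tournamenton, then $X=\frac1{32}(Z^2-1)$ and
\[
\delta_n(W)=\frac{\sqrt2\,\Gamma(3/4)}{\pi}\,n^{-1/4}+O(n^{-1/2}).
\]
Moreover, $\dK\big(Y_n,\,X+Z'/\sqrt{128n}\big)=O(n^{-1/2})$.
\item Each of the regimes \textup{(R1)--(R3)} contains a tournamenton for which $\delta_n(W)$ has exact order $n^{-1/2}$.
\end{enumerate}
\end{thm}

The constant $C_W$ depends on $W$, and we make no claim of uniformity. Part (3) does not exclude faster convergence for particular tournamentons.

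The exception has a simple cause. With two leagues, the limit records only the imbalance between the league sizes, and it has an unbounded density at its lower endpoint. The games inside the leagues add noise of size $n^{-1/2}$, which pushes probability of order $n^{-1/4}$ past that endpoint. The examples in \cite{HO} use a similar perturbation of $\chi_1^2$. The theorem says that no other tournamenton behaves in this way.

\subsection{General Subgraph Counts}\label{sec:general}

In this subsection and in Section \ref{sec:generalpf}, $T_n$ may be either a $W$-random tournament or a $W$-random graph. In the latter case $W$ is symmetric, and $u,v$ are joined with probability $W(\eta_u,\eta_v)$. Fix $k\ge2$ and an isomorphism-invariant real function $f$ of $k$-vertex tournaments or graphs, and let
\[
U_n=\sum_{J\subseteq[n],\,|J|=k}f(T_n[J]).
\]
This includes all counts, induced or not, of a fixed $k$-vertex pattern.

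For $A\subseteq[n]$, let $\F_A$ be generated by $(\eta_u)_{u\in A}$ and $T_n[A]$. For $|A|\le k$, the variable $m_A=\E[f(T_n[J])\mid\F_A]$ is the same for all $k$-sets $J\supseteq A$. Put $f_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}m_B$, and define $g$, $h$ and $\ell_{uv}$ by
\[
\frac{f_{\{u\}}}{(k-1)!}=g(\eta_u),\qquad \frac{f_{\{u,v\}}}{(k-2)!}=2h(\eta_u,\eta_v)+\ell_{uv},\qquad \E[\ell_{uv}\mid\eta_u,\eta_v]=0 .
\]
The kernel $h$ is bounded and symmetric, with $\int_0^1 h(x,y)\dd y=0$. Let $\lambda_1,\lambda_2,\dots$ be its non-zero eigenvalues, counted with multiplicity, and let $r\in\{0,1,\dots,\infty\}$ be their number. Set $\sigma^2=\int g^2$ and $\tau^2=\frac12\E\ell_{12}^2$.

\begin{thm}\label{thm:general}
The following hold, with constants depending on $W$ and $f$.
\begin{enumerate}
\item If $\sigma>0$, then $\dK\big((U_n-\E U_n)/n^{k-1/2},\,\sigma Z\big)=O(n^{-1/2})$.
\item If $\sigma=0$, then
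\[
\dK\Big(\frac{U_n-\E U_n}{n^{k-1}},\ \tau Z+\sum_j\lambda_j(Z_j^2-1)\Big)=
\begin{cases}O(n^{-1/2})&\text{if $\tau>0$ or $r\ge2$},\\ O(n^{-1/4})&\text{if $\tau=0$ and $r=1$}.\end{cases}
\]
\end{enumerate}
\end{thm}

Part (1) is essentially \cite[Theorem 2.1]{Zhang}, and is included because its proof here is very short. Part (2) also supplies rates for the non-Gaussian limit theorems of \cite{HPS,BCJ}. By Theorem \ref{thm:main}, neither exponent can be improved. The proof is given in Section \ref{sec:generalpf}.

\subsection{Limits of Low Rank}\label{sec:lowrank}

To apply Theorem \ref{thm:general} to triads, we must know when its slow case occurs. This is settled by the next result, proved in Section \ref{sec:structurepf}.

\begin{thm}\label{thm:structure}
Let $W$ be $\triangle$-regular, with $\gamma_W>0$ and $\tau_W=0$. If $\Spec^-(\triangle_W)$ has at most one element, counted with multiplicity, then $W$ is uniform or a $2$-league tournamenton.
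\end{thm}

The case of an empty spectrum is the non-degeneracy statement in \cite[Theorem 2.6(2)]{CB}, of which we obtain a different proof.

\subsection{Examples}\label{sec:examples}

\begin{example}[Leagues]\label{ex:league}
An $m$-league tournamenton has $\triangle_W=\frac1{8m}$ on each $I_i\times I_i$ and $\triangle_W=0$ elsewhere. It is $\triangle$-regular with $\tau_W=0$, and $\Spec^-(\triangle_W)$ consists of $m-1$ copies of $\frac1{8m^2}$.
\end{example}

\begin{example}[The examples of \cite{CB}]
The Condorcet tournamenton with $p\notin\{0,\frac12,1\}$ has $\tau_W>0$. The rock--paper--scissors model has $\tau_W=0$ and two eigenvalues. The regular carousel has $\tau_W=0$ and infinitely many. All three satisfy $\delta_n(W)=O(n^{-1/2})$.
\end{example}

\begin{example}[Unbalanced rock--paper--scissors]\label{ex:saddle}
Take three blocks of measures $(\alpha_1,\alpha_2,\alpha_3)=(\frac19,\frac19,\frac79)$ that beat one another cyclically, with $W=\frac12$ inside each block. On block $i$ we have $t_W^\triangle=\alpha_j\alpha_l+\alpha_i^2/8=\frac{19}{216}$, where $\{i,j,l\}=\{1,2,3\}$. Thus $W$ is $\triangle$-regular, and $\tau_W=0$. The kernel $\triangle_W$ equals $\alpha_i/8$ on the $i$th diagonal block and $\alpha_l/2$ on the $(i,j)$ block, which gives $\Spec^-(\triangle_W)=\{-\frac1{24},\frac7{216}\}$. The density of $X$ therefore has a logarithmic singularity. Nevertheless $\delta_n(W)=O(n^{-1/2})$, with no logarithmic loss, because of a parity cancellation (see Section \ref{sec:finite}).
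\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainpf}

From now on $\eps=n^{-1/2}$ and $n$ is large. The positive constants $C,c$ do not depend on $n$ and may change from line to line.

\subsection{Proof of Theorem \ref{thm:main} (1)}

Take $k=3$ and let $f$ be the indicator of a circular triad. Then $g=t_W^\triangle-\gamma_W$ and $\tau=\tau_W$, and $h=\triangle_W-\gamma_W$ when $g=0$; see \cite[Section 5]{CB}. So (R1) follows from Theorem \ref{thm:general}(1). In (R2), Theorem \ref{thm:structure} gives $\tau>0$ or $r\ge2$, and Theorem \ref{thm:general}(2) applies.

For (R3), let $\xi=(\xi_{uv})_{u<v}$ be the independent signs that record the outcomes, and put $\xi_{vu}=-\xi_{uv}$. The classical score formula reads $N_\triangle(T_n)=\frac{n^3-n}{24}-\frac18\sum_u(\sum_{v\ne u}\xi_{uv})^2$. Hence
\begin{equation}\label{eq:quadform}
N_\triangle(T_n)-\tfrac14\tbinom n3=-\tfrac18\,\xi^\top\! M\xi,\qquad M=B^\top B-2I,
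\end{equation}
where $B$ is the signed vertex--edge incidence matrix of the complete graph. The matrix $M$ has zero diagonal. Its eigenvalues are $n-2$, with multiplicity $n-1$, and $-2$, with multiplicity $\binom{n-1}2$. In particular $\Var\, N_\triangle(T_n)=\frac3{16}\binom n3$.

By \cite[Theorem 1]{GT}, a standardized quadratic form in independent symmetric signs, with a symmetric zero-diagonal matrix $M$, is within Kolmogorov distance $C\|M\|_{\mathrm{op}}/\|M\|_{\mathrm{HS}}$ of $Z$. Here the ratio is $O(\eps)$. Replacing the variance by $n^3/32$ costs $O(1/n)$. \qed

\subsection{Proof of Theorem \ref{thm:main} (2)}

Let $n_1,n_2$ be the numbers of vertices in the two leagues, and put $\zeta_n=(n_1-n_2)/\sqrt n$. Every triad lies within one league. So, given $\zeta_n$, the count is a sum of two independent counts in uniform tournaments, and
\[
\E[32Y_n\mid\zeta_n]=\Big(1-\frac2n\Big)(\zeta_n^2-1),\qquad \Var[32Y_n\mid\zeta_n]=8\eps^2\Big(1+O\Big(\frac{1+\zeta_n^2}n\Big)\Big).
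\]
Outside an event of probability $e^{-cn}$ we have $n_1,n_2\ge n/4$. Then the bound for (R3) shows that the conditional law of $32Y_n+1$ is within distance $C\eps(1+\zeta_n^2)$ of $N(\zeta_n^2,8\eps^2)$. Averaging, and applying the Berry--Esseen theorem to $\zeta_n$, gives
\[
\dK\big(32Y_n+1,\ Z^2+\sqrt8\,\eps Z'\big)\le C\eps .
\]
This is the last assertion of (2).

Let $H(z)=\P(Z^2\le z)$. Its density decreases on $(0,\infty)$, so $0\le H(z+a)-H(z)\le H(a)$ for all $z\in\R$ and $a\ge0$. By the symmetry of $Z'$,
\[
\big|\E H(z+\sqrt8\,\eps Z')-H(z)\big|\le \E H(\sqrt8\,\eps Z'),
\]
with equality at $z=0$. Finally, $H(a)=\sqrt{2a/\pi}+O(a^{3/2})$ for $a\geq0$, and $\E\sqrt{Z'_+}=2^{-3/4}\Gamma(\frac34)/\sqrt\pi$. So the right side equals $\sqrt2\,\Gamma(\frac34)\pi^{-1}\sqrt\eps+O(\eps^{3/2})$. \qed

\subsection{Proof of Theorem \ref{thm:main} (3)}

In view of (1), only lower bounds are needed.

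\begin{itemize}
\item \emph{Regime} (R1): Let $W=\frac12$ on $[0,\frac12]^2$, and $W(x,y)=\mathbf 1\{x<y\}$ at the other off-diagonal points. With probability at least $c\eps$, exactly $\lfloor n/2\rfloor$ labels lie in $[0,\frac12]$. Given this, Chebyshev's inequality places $Y_n$ in a fixed interval of length $C/n$ with probability at least $\frac12$. The Gaussian limit gives that interval mass $O(1/n)$.

\item \emph{Regime} (R2): Take three leagues, so that $X\ge-\frac1{36}$. By the local limit theorem, with probability at least $c\eps$ all league sizes are within $n^{1/4}$ of $n/3$. Given such sizes $n_i$, the count has mean $\frac14\sum_i\binom{n_i}3$, so $Y_n$ has mean $-\frac1{36}+O(\eps)$. By the bound for (R3), $Y_n$ is conditionally within $O(\eps)$ of a normal variable with standard deviation of order $\eps$. Thus $\P(Y_n<-\frac1{36})\ge c\eps$.

\item \emph{Regime} (R3): Let $V$ be the standardization of \eqref{eq:quadform}. Replace the signs by standard Gaussians one at a time. The first three moments agree, and the coefficient of each sign in $V$ has $L^4$ norm $O(1/n)$. So $\E e^{itV}$ changes by $O(t^4/n^2)$ in total. The Gaussian form is a sum of independent centered $\chi_1^2$ variables, with weights proportional to the eigenvalues of $-M$. Its third cumulant is $\kappa\sim-\sqrt8\,\eps$, and the fourth powers of the weights sum to $O(1/n)$. Hence, for all $t$,
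\[
\E e^{itV}=e^{-t^2/2}\big(1+\tfrac{\kappa}6(it)^3\big)+O\big((t^4+t^6)/n\big).
\]
Integrating against $te^{-t^2/2}$ gives $|\E Ve^{-V^2/2}|\ge c\eps$. The function $xe^{-x^2/2}$ is odd and has bounded variation, so $\dK(V,Z)\ge c\eps$. \qed
\end{itemize}

\section{Proof of Theorem \ref{thm:general}}\label{sec:generalpf}

\subsection{Preparations}

Write $\varphi_V$ for the characteristic function of $V$. We use two inequalities of Esseen \cite[Chapters III and V]{Petrov}:
\begin{align}
\dK(V,V')&\le C\int_0^T\frac{|\varphi_V(t)-\varphi_{V'}(t)|}{t}\dd t+\frac{C\beta}T,\label{eq:smooth}\\
\sup_z\P(|V-z|\le a)&\le Ca\int_0^{1/a}|\varphi_V(t)|\dd t .\label{eq:conc}
\end{align}
In \eqref{eq:smooth}, $\beta$ bounds the density of $V'$. By Fourier inversion, \eqref{eq:smooth} also holds for arbitrary $V,V'$ with $T=\infty$ and no last term. Taylor's theorem gives
\begin{equation}\label{eq:cf}
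|\E e^{i\xi}|\le e^{-\E\xi^2/3}\quad\text{if $\xi$ is centered, and either $|\xi|\le1$ or $\xi$ is Gaussian.}
\end{equation}

Conditional independence of the edges gives $\E[m_A\mid\F_B]=m_{A\cap B}$. Hence $\E[f_A\mid\F_B]=0$ unless $A\subseteq B$, and we have the Hoeffding decomposition
\begin{equation}\label{eq:hoeffding}
U_n-\E U_n=\sum_{j=1}^k\binom{n-j}{k-j}\sum_{|A|=j}f_A .
\end{equation}
Call $R=\sum_{j=1}^kc_j\sum_{|A|=j}\rho_A$ a \emph{remainder} if $|c_j|\le C\eps^{j+1}$, each $\rho_A$ is $\F_A$-measurable with $|\rho_A|\le C$, and $\E[\rho_A\mid\F_B]=0$ unless $A\subseteq B$.

\begin{lem}\label{lem:moment}
Let $R^*$ be a sum of some of the terms of a remainder. Suppose that all their index sets meet a given set $B$ of $pn\ge1$ vertices. Then $\E(R^*)^{2s}\le C_s(\eps^2p)^s$ for every integer $s\ge1$. In particular, any sum of terms of a remainder has $L^2$ norm $O(\eps)$.
\end{lem}

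\begin{proof}
A product $\rho_{A_1}\cdots\rho_{A_{2s}}$ has mean zero if some vertex lies in exactly one $A_i$. Among the other tuples, consider those with $\sum|A_i|=I$ and $\sum|A_i\cap B|=I_B$, and note that $I_B\ge2s$. There are at most $C(pn)^{I_B/2}n^{(I-I_B)/2}\le Cn^{I/2}p^s$ of them. Each has coefficient $O(\eps^{I+2s})$.
\end{proof}

Partition $[n]$ into $k+1$ nearly equal classes $\C_0,\dots,\C_k$. Every index set misses some class, so a remainder can be split as
\begin{equation}\label{eq:split}
R=R_0+\dots+R_k,\qquad R_i\text{ is $\F_{[n]\setminus\C_i}$-measurable},\qquad\|R_i\|_2\le C\eps .
\end{equation}
This gives a simple way to discard it, in the spirit of the concentration inequalities of Chen and Shao \cite{CS}.

\begin{lem}\label{lem:remove}
Let $R$ be a remainder. Suppose that, for each $i$, almost surely
\[
\sup_z\P\big(|V_n-z|\le a\mid\F_{[n]\setminus\C_i}\big)\le C(a+\eps)\quad\text{for all }a\geq0.
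\]
Then $\dK(V_n+R,V_n)\le C\eps$.
\end{lem}

\begin{proof}
If exactly one of $V_n+R\le z$ and $V_n\le z$ holds, then $|V_n-z|\le(k+1)|R_i|$ for some $i$. Conditioning on $\F_{[n]\setminus\C_i}$ bounds the probability of this by $C(\E|R_i|+\eps)$.
\end{proof}

The next lemma is proved in Appendix \ref{sec:appendix}. Part (b) is an analogue, for quadrics, of Rotar's non-uniform bound for convex sets \cite{Rotar}.

\begin{lem}\label{lem:quadric}
Let $\Sigma_m$ be $m^{-1/2}$ times a sum of $m$ i.i.d.\ bounded centered vectors in $\R^d$ with identity covariance, and let $G$ be standard Gaussian in $\R^d$. Let $\pi\not\equiv0$ be a real polynomial of degree at most two, with zero set $V$. The following hold, with $C$ depending only on the law of one summand.
\begin{enumerate}
\item[(a)] For $a\ge m^{-1/2}$ and $x\in\R^d$, we have $\P(|\Sigma_m-x|\le a)\le Ca^d$ and $\P(\dist(\Sigma_m,V)\le a)\le Ca$.
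\item[(b)] $|\P(\pi(\Sigma_m)\le0)-\P(\pi(G)\le0)|\le Cm^{-1/2}(1+\dist(0,V))^{-3}$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:general} (1)}

By \eqref{eq:hoeffding}, the normalized statistic equals $\eps\sum_ug(\eta_u)$ plus a remainder. Apply the Berry--Esseen theorem to the whole sum, and also to its part over each $\C_i$ to verify the hypothesis of Lemma \ref{lem:remove}. \qed

\subsection{Proof of Theorem \ref{thm:general} (2) when $\tau>0$ or $r=\infty$}

Since $\sigma=0$, \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:QLR}
\frac{U_n-\E U_n}{n^{k-1}}=Q_n+L_n+R,\qquad Q_n=\frac1n\sum_{u\ne v}h(\eta_u,\eta_v),\qquad L_n=\frac1n\sum_{u<v}\ell_{uv}.
\end{equation}
Here $R$ is a remainder with $c_1=0$, $|c_2|\le C\eps^4$, and $|c_j|\le C\eps^{2j-2}$ for $j\ge3$. Put $Q_\infty=\sum_j\lambda_j(Z_j^2-1)$.

Let $\phi_j$ be orthonormal eigenfunctions for the $\lambda_j$. They are bounded and have mean zero. We consider independent sequences $\Xi_u=(\Xi_{uj})_j$ of two types: $\Xi_u=(\phi_j(\eta_u))_j$, or a sequence of independent standard normals. For $u\ne v$ let $b_{uv}=\sum_j\lambda_j\Xi_{uj}\Xi_{vj}$, which converges in $L^2$. If both sequences are of the first type, then $b_{uv}=h(\eta_u,\eta_v)$. Otherwise $b_{uv}$ is conditionally Gaussian, with variance $\int h(\eta,y)^2\dd y$ or $\sum_j\lambda_j^2\Xi_{vj}^2$. In all cases $\E b_{uv}^4\le C$.

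The following lemma uses G\"otze's symmetrization argument \cite{Gotze}.

\begin{lem}\label{lem:decay}
Suppose $r=\infty$. Let $|B|\ge n/(10k)$, and let the $\Xi_u$, $u\in B$, all have the same type. Then, for $|t|\le\sqrt n$ and uniformly over real measurable functions $g_u$,
\[
\Big|\E\exp\Big(\frac{it}n\sum_{u\ne v\in B}b_{uv}+i\sum_{u\in B}g_u(\Xi_u)\Big)\Big|\le C(1+|t|)^{-4}.
\]
\end{lem}

\begin{proof}
We may assume $|t|\ge1$. Split $B=B_1\cup B_2$ with $|B_2|=\lfloor c_0n/|t|\rfloor$, where $c_0$ is so small that $|B_1|\ge|B|/2$ and $4c_0\|h\|_\infty\le1$. For $v\in B_2$, let $\Xi_v'$ be an independent copy of $\Xi_v$, and define $b'_{uv}$ using it. By Cauchy--Schwarz in the variables indexed by $B_1$, the square of the left side is at most
\[
\E\prod_{u\in B_1}\Big|\E_{\Xi_u}\exp\Big(\frac{2it}n\sum_{v\in B_2}(b_{uv}-b'_{uv})\Big)\Big| .
\]
Put $\Sigma=|B_2|^{-1/2}\sum_{v\in B_2}(\Xi_v-\Xi_v')$. As a function of $\Xi_u$, the phase is centered, has variance $4t^2n^{-2}|B_2|\sum_j\lambda_j^2\Sigma_j^2$, and is either Gaussian or bounded by $1$. By \eqref{eq:cf}, the last display is at most $\E\exp(-c|t|\sum_{j\le16}\Sigma_j^2)$. Since $|B_2|\ge c|t|$, the first bound in Lemma \ref{lem:quadric}(a), or its obvious Gaussian version, shows that this is $O(|t|^{-8})$.
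\end{proof}

\begin{lem}\label{lem:lindeberg}
Let $w(t)=(1+|t|)^{-4}$ if $r=\infty$, and $w(t)=1$ otherwise. For $|t|\le\sqrt n$,
\[
|\varphi_{Q_n}(t)-\varphi_{Q_\infty}(t)|\le C\eps(|t|+|t|^3)w(t)+C|t|/n .
\]
\end{lem}

\begin{proof}
We use Lindeberg's method, changing the $\Xi_u$ to Gaussian type one at a time. At step $u$ the statistic is $Q'+D$, where $Q'$ does not involve $\Xi_u$ and $D=\frac2n\sum_{v\ne u}b_{uv}$. Given the other sequences, the first two moments of $D$ do not depend on the type of $\Xi_u$. By Taylor's theorem, the error at this step is at most
\[
C|t|^3\sup_{0\le s\le1}\big|\E D^3e^{it(Q'+sD)}\big|,
\]
maximized over the two types of $\Xi_u$.

Split $[n]\setminus\{u\}$ into four nearly equal parts, and write $D=D_1+\dots+D_4$ accordingly. Given $\Xi_u$, the summands are independent and centered, so $\|D_i\|_4\le C\eps$. Each product of three of the $D_i$ omits one part, and that part contains at least $n/10$ indices of a single type. If $r=\infty$, condition on all other sequences and apply Lemma \ref{lem:decay}. In either case the error at step $u$ is $O(|t|^3\eps^3w(t))$, and the total error is $O(|t|^3\eps w(t))$.

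It remains to consider the fully Gaussian statistic. The matrix $n^{-1}(\mathbf 1\mathbf 1^\top-I)$ has eigenvalue $1-\frac1n$ once and $-\frac1n$ with multiplicity $n-1$. So this statistic has the law of $(1-\frac1n)Q_\infty+\Delta$, with $\Delta$ independent of $Q_\infty$ and $\|\Delta\|_2\le C\eps$. Since $|\varphi_{Q_\infty}|\le Cw$, removing $\Delta$ costs $O(\eps|t|w(t))$. Removing the factor $1-\frac1n$ costs $O(|t|/n)$.
\end{proof}

We now treat the two cases. In both, the limit has a bounded density.

\begin{itemize}
\item \emph{$\tau=0$ and $r=\infty$}: Here $L_n=0$. Lemma \ref{lem:lindeberg} and \eqref{eq:smooth} with $T=\sqrt n$ give $\dK(Q_n,Q_\infty)\le C\eps$. Lemma \ref{lem:decay} with $B=\C_i$, together with \eqref{eq:conc}, verifies the hypothesis of Lemma \ref{lem:remove} for $V_n=Q_n$. This proves the claim.

\item \emph{$\tau>0$}: Given the labels, the $\ell_{uv}$ are independent, bounded and centered, with variances $s_{uv}^2$, say. Put $\tau_n^2=n^{-2}\sum_{u<v}s_{uv}^2$. Then $\E|\tau_n^2-\tau^2|\le C\eps$. By Hoeffding's inequality for $U$-statistics \cite{Hoeffding}, outside an event of probability $Ce^{-cn}$ we have $\tau_n^2\ge\tau^2/2$ and $\sum_{u<v\in\C_i}s_{uv}^2\ge cn^2$ for each $i$. For $|t|\le\sqrt n$,
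\[
\E[e^{itL_n}\mid\eta_1,\dots,\eta_n]=\exp\big(-\tfrac12t^2\tau_n^2(1+O(|t|/n))\big).
\]
It follows that
\[
|\varphi_{Q_n+L_n}(t)-e^{-\tau^2t^2/2}\varphi_{Q_n}(t)|\le C\eps t^2e^{-ct^2}+C|t|e^{-cn}.
\]
Lemma \ref{lem:lindeberg} and \eqref{eq:smooth} now give $\dK(Q_n+L_n,\,Q_\infty+\tau Z)\le C\eps$.

Next, integrate first over the edges inside $\C_i$ and use \eqref{eq:cf}. For $|t|\le\sqrt n$ this gives
\[
\big|\E[e^{it(Q_n+L_n)}\mid\F_{[n]\setminus\C_i}]\big|\le e^{-ct^2}+Ce^{-cn}.
\]
By \eqref{eq:conc}, Lemma \ref{lem:remove} applies to $V_n=Q_n+L_n$. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{thm:general} (2) when $\tau=0$ and $1\le r<\infty$}\label{sec:finite}

The limiting density may now be unbounded, so Lemma \ref{lem:remove} is not sufficient. We instead replace a small block of vertices by a Gaussian, and then show that the leading effect of the remainder vanishes by parity.

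Put $\phi=(\phi_1,\dots,\phi_r)$, $q(s)=\sum_j\lambda_js_j^2$ and $S=\eps\sum_u\phi(\eta_u)$. Then $Q_n=q(S)-\eps^2\sum_uq(\phi(\eta_u))$. Absorb the centered diagonal sum into the remainder of \eqref{eq:QLR}, so that
\[
\frac{U_n-\E U_n}{n^{k-1}}+\sum_j\lambda_j=q(S)+R .
\]
The new remainder has $c_1=\eps^2$, and it satisfies
\begin{equation}\label{eq:even}
|c_j|\le C\eps^{j+2}\quad\text{for even }j .
\end{equation}
Let $G$ be an independent standard Gaussian vector in $\R^r$. We must show that $\dK(q(S)+R,\,q(G))\le C\eps_r$, where $\eps_1=\sqrt\eps$ and $\eps_r=\eps$ for $r\ge2$.

Let $B$ consist of the last $m=\lceil n^{3/4}\rceil$ vertices, and put $p=m/n$. Write $S=S'+\sqrt p\,S''$, where $S'=\eps\sum_{u\notin B}\phi(\eta_u)$. Write $R=R'+R''$, where $R''$ collects the terms whose index sets meet $B$.

\smallskip\noindent\emph{Step 1: Replacing the block.} We claim that
\begin{equation}\label{eq:step1}
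\dK\big(q(S)+R',\ q(S'+\sqrt p\,G)+R'\big)\le C\eps .
\end{equation}
Fix $z$, condition on $\F_{[n]\setminus B}$, and apply Lemma \ref{lem:quadric}(b) to $S''$. The two distribution functions differ at $z$ by at most
\[
Cm^{-1/2}\,\E(1+D/\sqrt p)^{-3},\qquad D=\dist\big(S',\{q=z-R'\}\big).
\]
By Chebyshev's inequality, $\P(|R'|>p)\le C\eps^2/p^2\le C\eps$.

If $|R'|\le p$, every point of $\{q=z-R'\}$ is within $C\sqrt p$ of $V_0=\{q=z\}\cup\{0\}$. Indeed, if some coordinate has $|\lambda_j|s_j^2\ge p$, we can reach $\{q=z\}$ by changing it by at most $\sqrt{p/|\lambda_j|}$. If there is no such coordinate, the point is within $C\sqrt p$ of $0$.

Lemma \ref{lem:quadric}(a) gives $\P(\dist(S',V_0)\le a\sqrt p)\le Ca\sqrt p$ for $a\ge1$. Summing over dyadic $a$ yields $\E(1+D/\sqrt p)^{-3}\le C\sqrt p$. Since $m^{-1/2}\sqrt p=\eps$, this proves \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2: Removing $R'$.} We claim that
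\begin{equation}\label{eq:step2}
\dK\big(q(S'+\sqrt p\,G)+R',\ q(S'+\sqrt p\,G)\big)\le C\eps_r .
\end{equation}
For $t>0$, put $K_t(s)=\E e^{itq(s+\sqrt pG)}$ and $\Psi(t)=\E[(e^{itR'}-1)K_t(S')]$. By \eqref{eq:smooth} with $T=\infty$, it suffices to bound $\int_0^\infty|\Psi(t)|\dd t/t$.

A Gaussian integral gives
\[
|K_t(s)|=\prod_{j=1}^r(1+4\lambda_j^2p^2t^2)^{-1/4}\exp\Big(-\frac{2\lambda_j^2pt^2s_j^2}{1+4\lambda_j^2p^2t^2}\Big).
\]
For $t\ge1/p$ this is at most $C(pt)^{-r/2}e^{-c|s|^2/p}$. Split $R'=\sum_iR_i'$ as in \eqref{eq:split}, using $k+1$ classes that partition $[n]\setminus B$. Conditionally on everything outside one class, Lemma \ref{lem:quadric}(a) bounds the mean of $e^{-c|S'|^2/p}$ by $Cp^{r/2}$. Since $R'^2\le(k+1)\sum_iR_i'^2$, we get
\begin{equation}\label{eq:second}
\E|K_t(S')|\le Ct^{-r/2},\qquad \E\big[R'^2|K_t(S')|\big]\le C\eps^2t^{-r/2}\qquad(t\ge1/p).
\end{equation}

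Next we show that the linear term in $R'$ is smaller than its size $\eps$ suggests:
\begin{equation}\label{eq:first}
|\E[R'K_t(S')]|\le C\eps^2\qquad(t\ge1).
\end{equation}
The Fourier transform of $e^{itq}$ is an even function of constant modulus $Ct^{-r/2}$. Hence
\[
K_t(s)=\int_{\R^r}\cos(\theta\cdot s)\,e^{-p|\theta|^2/2}\,\omega_t(\theta)\dd\theta,\qquad|\omega_t|=Ct^{-r/2}.
\]
Fix a small $c_0>0$. The region $|\theta|>c_0/\eps$ contributes less than any power of $\eps$, because $p/\eps^2=m$. So consider $|\theta|\le c_0/\eps$, and let $\chi$ be the characteristic function of $\phi(\eta_1)$. Each $\rho_A$ is orthogonal to functions of fewer than all of its labels. Therefore
\[
\E[R'e^{i\theta\cdot S'}]=\sum_{j=1}^kc_j\binom{n-m}j\chi(\eps\theta)^{n-m-j}\,\E\Big[\rho_{[j]}\prod_{u=1}^j\big(e^{i\eps\theta\cdot\phi(\eta_u)}-1\big)\Big].
\]
The last expectation equals $(i\eps)^ja_j(\theta)+O((\eps|\theta|)^{j+1})$, where $a_j(\theta)$ is real and $O(|\theta|^j)$. The power of $\chi$ has modulus at most $e^{-c|\theta|^2}$ and imaginary part $O(\eps|\theta|^3e^{-c|\theta|^2})$. Also $|c_j|n^j\eps^j\le C\eps$.

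We only need the real part of the sum. For even $j$, \eqref{eq:even} supplies a second factor $\eps$. For odd $j$, the number $i^j$ is imaginary, so the imaginary part of the power of $\chi$ supplies it. Thus
\[
|\E[R'\cos(\theta\cdot S')]|\le C\eps^2(1+|\theta|)^{k+3}e^{-c|\theta|^2},
\]
and integrating over $\theta$ proves \eqref{eq:first}.

For $t\le1/\eps$ we use $|\Psi(t)|\le t|\E[R'K_t(S')]|+t^2\E[R'^2|K_t(S')|]$, together with $|K_t|\le1$ where \eqref{eq:second} or \eqref{eq:first} is unavailable. For $t>1/\eps$ we use $|\Psi(t)|\le2\E|K_t(S')|$. Up to a constant factor, $\int_0^\infty|\Psi(t)|\dd t/t$ is then at most
\[
\int_0^1\eps\dd t+\int_1^{1/\eps}\eps^2\dd t+\int_0^{1/p}\eps^2t\dd t+\int_{1/p}^{1/\eps}\eps^2t^{1-r/2}\dd t+\int_{1/\eps}^\infty t^{-1-r/2}\dd t\le C\eps_r .
\]
This proves \eqref{eq:step2}.

\smallskip\noindent\emph{Step 3: Conclusion.} Conditioning on $G$ and applying Lemma \ref{lem:quadric}(b) to $S'/\sqrt{1-p}$ gives $\dK(q(S'+\sqrt p\,G),q(G))\le C\eps$. With \eqref{eq:step1} and \eqref{eq:step2}, we obtain $\dK(q(S)+R',q(G))\le C\eps_r$.

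Finally, put $a=\eps/\log n$. Lemma \ref{lem:moment} with $s=3$ gives $\P(|R''|>a)\le Cp^3\log^6n\le C\eps$. By \eqref{eq:conc},
\[
\sup_z\P(|q(G)-z|\le a)\le Ca\int_0^{1/a}(1+t)^{-r/2}\dd t\le C\eps_r .
\]
So adding $R''$ changes the bound by $O(\eps_r)$. \qed

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structurepf}

\subsection{A Distance Identity}

Write $d=d_W$, $P=P_W$ and $W_x=W(x,\cdot)\in L^2[0,1]$. In this section $c$ denotes the number $2\gamma_W$, and $|\cdot|$ also denotes Lebesgue measure. By hypothesis, almost everywhere,
\[
2\triangle_W(x,y)=F(x,y):=c\big(1+s\,\psi(x)\psi(y)\big),\qquad s\in\{1,-1\},\qquad\int_0^1\psi=0 .
\]
If the spectrum is empty, we take $s=1$ and $\psi=0$.

Since $\tau_W=0$, we have $W(x,y)\in\{0,1\}$ for almost every pair with $d(x)\ne d(y)$. For the other pairs, $P(x,y)=P(y,x)$. Calling $(x,y)$ an \emph{arc} if $W(x,y)>0$, we conclude that
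\begin{equation}\label{eq:arc}
P(x,y)=F(x,y)\quad\text{for almost every arc }(x,y).
\end{equation}
In particular, $(P(x,y)-F(x,y))(P(y,x)-F(x,y))=0$ almost everywhere.

As in \cite[Section 6]{CB}, we need to pass to the diagonal. Since $P(x,y)=\langle W_y,1-W_x\rangle$, the last identity is continuous in the points $(W_x,\psi(x))$ and $(W_y,\psi(y))$ of the separable space $L^2\times\R$. Discard the null set of $x$ for which $(W_x,\psi(x))$ lies outside the support of its distribution. The identity then holds for \emph{all} remaining $x,y$. Thus $P(x,y)=F(x,y)$ whenever $d(x)=d(y)$, and in particular
\begin{equation}\label{eq:diag}
\int_0^1W(x,z)W(z,x)\dd z=c\big(1+s\,\psi(x)^2\big).
\end{equation}
Expanding the square gives $\|W_x-W_y\|_2^2=P(x,y)+P(y,x)-P(x,x)-P(y,y)$. Hence
\begin{equation}\label{eq:distance}
\|W_x-W_y\|_2^2+sc\,\big(\psi(x)-\psi(y)\big)^2=d(x)-d(y)
\end{equation}
for almost every arc, and for all pairs with $d(x)=d(y)$. We call the sets $\{d=\text{constant}\}$ \emph{levels}.

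\subsection{The Case $s=1$}

By \eqref{eq:distance}, almost every arc has $d(x)\ge d(y)$. So $W(x,y)=1$ almost everywhere on $\{d(x)>d(y)\}$. By \eqref{eq:distance} again, all rows $W_x$ in one level coincide. Together with $W(x,y)+W(y,x)=1$, this forces $W=\frac12$ inside each level of positive measure.

It follows that $t_W^\triangle(x)=|L|^2/8$ for almost every $x$, where $L$ is the level of $x$. By $\triangle$-regularity these levels all have the same positive measure, so $W$ is an $m$-league tournamenton. Example \ref{ex:league} gives $m\le2$.

\subsection{The Case $s=-1$}

Here $\psi$ is not almost everywhere zero, and we derive a contradiction. By \eqref{eq:diag}, $|\psi|\le1$, and so $F\le2c$.

\begin{lem}\label{lem:level}
There is a level $L$ with $|L|\ge\frac83c$ that meets $\{\psi^2\le\frac13\}$ in positive measure.
\end{lem}

\begin{proof}
Let $E\subseteq[0,1]$ be measurable. A circular triad that meets both $E$ and $E^c$ has exactly one arc from $E$ to $E^c$, and exactly one arc back. Therefore $\int_{E\times E^c}\triangle_W\le\gamma_W/3$. Since $\int\psi=0$, this says that
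\[
|E|(1-|E|)+\Big(\int_E\psi\Big)^2\le\frac13 .
\]
Suppose $\psi^2>\frac13$ almost everywhere, and let $E$ be the larger of $\{\psi>0\}$ and $\{\psi<0\}$. Then the left side exceeds $|E|-\frac23|E|^2$, which is at least $\frac13$ for $\frac12\le|E|\le1$. This is impossible, so $\{\psi^2\le\frac13\}$ has positive measure.

For almost every $x$ in this set, the integral in \eqref{eq:diag} is at least $\frac23c$. Its integrand is at most $\frac14$ and vanishes almost everywhere off the level of $x$. So that level has measure at least $\frac83c$. There are only finitely many such levels.
\end{proof}

Fix such a level $L$. After discarding a null set, each row $W_x$ with $x\in L$ is $\{0,1\}$-valued almost everywhere off $L$.

\begin{lem}\label{lem:two}
Up to a null set, $\psi$ takes at most two values on $L$.
\end{lem}

\begin{proof}
By \eqref{eq:distance}, $\|W_x-W_y\|_2=\sqrt c\,|\psi(x)-\psi(y)|$ on $L$. An isometry from a subset of the line into a Hilbert space is affine. So, if the lemma fails, then
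\[
W_x=v_0+\tilde\psi(x)v\quad(x\in L),\qquad\|v\|_2^2=c,
\]
where $\tilde\psi$ is $\psi$ minus its average over $L$. An affine function that takes values in $\{0,1\}$ at three distinct points is constant. Hence $v=0$ off $L$. Since $d$ is constant on $L$, we get $\int_Lv=0$.

Almost everywhere on $L\times L$,
\[
1=v_0(x)+v_0(y)+\tilde\psi(x)v(y)+\tilde\psi(y)v(x).
\]
Multiply by $\tilde\psi(x)v(y)$ and integrate over $L\times L$. This gives $0=c\int_L\tilde\psi^2+(\int_L\tilde\psi v)^2$, so $\psi$ is almost everywhere constant on $L$, a contradiction.
\end{proof}

Thus $L$ consists of one or two classes of identical rows, and $W=\frac12$ inside each class. Let $A$ be the set of points outside $L$ that lose to all of $L$, and let $B$ be the set of those that beat all of $L$. For almost every $(y,z)\in A\times B$ we have $P(y,z)\ge|L|>2c$. By \eqref{eq:arc},
\begin{equation}\label{eq:AB}
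W=0\quad\text{almost everywhere on }A\times B .
\end{equation}
Reversing all arcs preserves our hypotheses and exchanges $A$ with $B$. So any proof that $A$ is null shows that $B$ is null too.

\smallskip\noindent\emph{One class.} In this case $L$, $A$ and $B$ cover $[0,1]$. By \eqref{eq:AB}, $P=0$ almost everywhere on $L\times A$, whereas $F\ge c(1-1/\sqrt3)>0$ there. So $A$ is null by \eqref{eq:arc}, and then so is $B$. Now $\psi$ is constant, and hence zero, a contradiction.

\smallskip\noindent\emph{Two classes.} Let $\psi=\psi_i$ on the class $L_i$, where $\psi_1\ne\psi_2$ and $|\psi_2|\le|\psi_1|$. Then $\psi_2^2\le\frac13$. On $L_1\times L_2$ the tournamenton is a constant, say $\frac12+e$. Let $X_i$ be the set of points outside $L$ that beat $L_i$ and lose to the other class. Put
\[
\alpha_i=|L_i|/c,\qquad\mu_i=|X_i|/c,\qquad\alpha=\alpha_1+\alpha_2\ge\tfrac83 .
\]
The identity $P=F$ on $L\times L$ becomes
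\begin{gather}
1-\psi_1^2=\frac\alpha4-\alpha_2e^2,\qquad1-\psi_2^2=\frac\alpha4-\alpha_1e^2,\label{eq:aa}\\
1-\psi_1\psi_2=\alpha\Big(\frac14-\frac e2\Big)+\mu_1=\alpha\Big(\frac14+\frac e2\Big)+\mu_2 .\label{eq:bb}
\end{gather}

Suppose that $|A|>0$. By \eqref{eq:arc} and \eqref{eq:AB}, for almost every $y\in A$,
\begin{equation}\label{eq:Xi}
c\big(1-\psi_i\psi(y)\big)=\int_{X_i}W(y,z)\dd z\qquad(i=1,2).
\end{equation}
Hence $\mu_1+\mu_2\ge2-|\psi_1+\psi_2|$. Adding the two equations in \eqref{eq:bb} now gives
\begin{equation}\label{eq:key}
\frac43\le\frac\alpha2\le|\psi_1+\psi_2|-2\psi_1\psi_2 .
\end{equation}
For $i=2$ the left side of \eqref{eq:Xi} is positive. So the arcs $(y,z)\in A\times X_2$ have positive measure. Almost all of them satisfy $P(y,z)\ge|L_2|$, and \eqref{eq:arc} gives $\alpha_2\le2$. By \eqref{eq:aa}, it follows that $\alpha_2-\alpha_1\le4-\alpha\le4\psi_2^2$, and so
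\[
\psi_1^2-\psi_2^2=e^2(\alpha_2-\alpha_1)\le\psi_2^2 .
\]
If $\psi_1\psi_2\ge0$, the right side of \eqref{eq:key} is $|\psi_1|+|\psi_2|-2|\psi_1\psi_2|\le1$. Otherwise it is
\[
|\psi_1|-|\psi_2|+2|\psi_1\psi_2|\le\frac{\sqrt2-1}{\sqrt3}+\frac{2\sqrt2}3<1.19 .
\]
Both contradict \eqref{eq:key}. Therefore $A$ is null, and so is $B$.

To finish, put $K=2W-1$ and $D=2d-1$, and regard $K$ as an integral operator. Expanding the definition of $t_W^\triangle$ gives $8t_W^\triangle=1-D^2+2KD$, whose integral is $1-3\|D\|_2^2$. So $\triangle$-regularity means that
\begin{equation}\label{eq:reg}
D^2-2KD=3\|D\|_2^2\quad\text{almost everywhere}.
\end{equation}
Let $D_0$ be the value of $D$ on $L$, and choose points $x_i\in L_i$ at which \eqref{eq:reg} holds. Since $A$ and $B$ are null,
\[
K(x_1,\cdot)+K(x_2,\cdot)=2e(\mathbf 1_{L_2}-\mathbf 1_{L_1}).
\]
This function is supported on $L$ and has integral $2D_0$. Therefore $KD(x_1)+KD(x_2)=2D_0^2$. Summing \eqref{eq:reg} over $x_1$ and $x_2$ gives $-2D_0^2=6\|D\|_2^2$, so $D=0$ almost everywhere.

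Thus $L$ has full measure and $\mu_1=\mu_2=0$. Now \eqref{eq:bb} gives $e=0$, so the two classes have the same row. By \eqref{eq:distance}, $\psi_1=\psi_2$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BG} V. Bentkus and F. G\"otze. Optimal bounds in non-Gaussian limit theorems for $U$-statistics. \emph{Ann. Probab.} 27 (1999), 454--521.

\bibitem{BCJ} B. B. Bhattacharya, A. Chatterjee, and S. Janson. Fluctuations of subgraph counts in graphon based random graphs. \emph{Combin. Probab. Comput.} 32 (2023), 428--464.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{CB} S. Chatterjee and B. B. Bhattacharya. Transitivity in inhomogeneous random tournaments. arXiv:2606.02340, 2026.

\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13 (2007), 581--599.

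\bibitem{CK} A. Choudhary and A. K. Kuchibhotla. On the L\'evy concentration function of Gaussian quadratic forms with applications to second order $U$-statistics. arXiv:2606.25441, 2026.

\bibitem{Gotze} F. G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 333--355.

\bibitem{GT} F. G\"otze and A. N. Tikhomirov. Asymptotic distribution of quadratic forms and applications. \emph{J. Theoret. Probab.} 15 (2002), 423--475.

\bibitem{GZ} F. G\"otze and A. Yu. Zaitsev. Explicit rates of approximation in the CLT for quadratic forms. \emph{Ann. Probab.} 42 (2014), 354--397.

\bibitem{HPS} J. Hladk\'y, C. Pelekis, and M. \v{S}ileikis. A limit theorem for small cliques in inhomogeneous random graphs. \emph{J. Graph Theory} 97 (2021), 578--599.

\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

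\bibitem{HO} K. H. Huang and P. Orbanz. Slow rates of approximation of $U$-statistics and $V$-statistics by quadratic forms of Gaussians. arXiv:2406.12437, 2024.

\bibitem{JN} S. Janson and K. Nowicki. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90 (1991), 341--375.

\bibitem{KR} G. Kaur and A. R\"ollin. Higher-order fluctuations in dense random graph models. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{KS} M. G. Kendall and B. Babington Smith. On the method of paired comparisons. \emph{Biometrika} 31 (1940), 324--345.

\bibitem{LL} H. Li and X. Liu. Forcing quasirandomness via rooted $F$-densities. arXiv:2608.08679, 2026.

\bibitem{Moran} P. A. P. Moran. On the method of paired comparisons. \emph{Biometrika} 34 (1947), 363--365.

\bibitem{Petrov} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

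\bibitem{Rotar} V. I. Rotar'. A non-uniform estimate for the convergence speed in the multi-dimensional central theorem. \emph{Theory Probab. Appl.} 15 (1970).

\bibitem{Wongkew} R. Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159 (1993), 177--184.

\bibitem{Yan} O. Yanushkevichiene. On bounds in limit theorems for some $U$-statistics. \emph{Theory Probab. Appl.} 56 (2012).

\bibitem{Zhang} Z.-S. Zhang. Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.} 27 (2022).

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:quadric}}\label{sec:appendix}

We follow the smoothing method of \cite{BR}. Put $\delta=m^{-1/2}$, and let $\chi$ be the characteristic function of one summand. For small $c_0$ and every multi-index $\nu$, Taylor expansion of $\log\chi$ gives the standard estimate \cite[Section 9]{BR}
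\[
\big|\partial^\nu\big(\chi(\delta\theta)^m-e^{-|\theta|^2/2}\big)\big|\le C_\nu\,\delta\,(1+|\theta|)^{|\nu|+3}e^{-|\theta|^2/4}\qquad(|\theta|\le c_0/\delta).
\]
Let $\xi$ be an independent random vector with a Schwartz density whose Fourier transform is supported in $\{|\theta|\le c_0\}$. This density is real-analytic, so $\P(|\xi|\le1)>0$. Let $\varrho_m$ be the density of $\Sigma_m+\delta\xi$, and let $\varrho$ be that of $G$. All derivatives of $\hat\varrho_m-\hat\varrho$ have $L^1$ norm $O(\delta)$. By Fourier inversion,
\begin{equation}\label{eq:local}
|\varrho_m(s)-\varrho(s)|\le C\delta(1+|s|)^{-d-3}.
\end{equation}
Write $E^a$ for the closed $a$-neighborhood of a set $E$. By \eqref{eq:local}, for $a\ge\delta$,
\begin{equation}\label{eq:nbhd}
\P(\Sigma_m\in E^a)\le\frac{\P(\Sigma_m+\delta\xi\in E^{2a})}{\P(|\xi|\le1)}\le C\int_{E^{2a}}(1+|s|)^{-d-3}\dd s .
\end{equation}
Taking $E=\{x\}$ gives the first bound in (a).

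By Wongkew's theorem \cite{Wongkew}, for $a\le1$ the $a$-neighborhood of the zero set of a non-zero polynomial meets each unit cube in volume at most $Ca$. Here $C$ depends only on the degree and the dimension. For $a>1$ this bound is trivial. Put $D=\dist(0,V)$, and sum over the lattice cubes that meet $V^{2a}$. Then \eqref{eq:nbhd} gives
\begin{equation}\label{eq:tube}
\P(\dist(\Sigma_m,V)\le a)\le Ca\big(1+(D-2a)_+\big)^{-3}\le Ca(1+a)^3(1+D)^{-3}\qquad(a\ge\delta).
\end{equation}
The first inequality gives the second bound in (a).

For (b), let $E=\{\pi\le0\}$, whose boundary lies in $V$. If exactly one of $\Sigma_m$ and $\Sigma_m+\delta\xi$ lies in $E$, then $\dist(\Sigma_m,V)\le\delta|\xi|$. Condition on $\xi$ and apply \eqref{eq:tube} with $a=\delta(1+|\xi|)$. This shows that the event has probability at most $C\delta(1+D)^{-3}$. Finally, either $E$ or its complement lies in $\{|s|\ge D\}$. So \eqref{eq:local} gives
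\[
|\P(\Sigma_m+\delta\xi\in E)-\P(G\in E)|\le\int_{|s|\ge D}|\varrho_m-\varrho|\le C\delta(1+D)^{-3}.
\]
Adding the two bounds proves (b). \qed

\end{document}
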